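\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\DeclareMathOperator*{\Res}{Res}

\title{Exact singleton spectra and ghost-free dS/LCFT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine which scalar logarithmic multiplets can appear on the
future boundary of four-dimensional de Sitter space without a ghost in the
bulk. A multiplet of weight $w$ and rank $r\ge2$ is compatible with a positive
K\"all\'en-Lehmann measure if and only if ${\rm Re}\,w>3/2$ or $(w,r)=(3/2,2)$.
Every allowed multiplet is obtained from a local action with a positive power
spectrum. We also compute the singleton power spectra exactly for any rank,
mass and scale. The leading multiplet of a massive singleton always violates
the bound, so its logarithms cannot be kept once the ghost is removed.}

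\begin{document}
\maketitle \flushbottom

\section{Introduction}

A singleton is a pair of scalars whose mass matrix is a Jordan
cell~\cite{Flato}. In anti-de Sitter space it is the standard bulk
model~\cite{Ghezelbash,Kogan} of a logarithmic conformal field theory
(LCFT)~\cite{Gurarie,ABC}, and $r$ such scalars give a multiplet of rank
$r$~\cite{Bergshoeff}. Kehagias and Riotto carried the model over to de Sitter
(dS) space~\cite{KR}. Myung and Moon then found that the superhorizon power
spectra take the form of LCFT correlators, for $r=2$~\cite{MM} and
$r=3$~\cite{MM3}. A spectrum valid on all scales was later obtained for the
massless case with $r=2$~\cite{MMP}.

These realizations of the dS/LCFT correspondence contain a ghost, which shows
up as a negative power spectrum. It was proposed to eliminate it by a gauge
symmetry~\cite{KR} or by a truncation~\cite{MM,MM3}, but the truncation
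discards the logarithms as well. In anti-de Sitter space this is unavoidable,
because the dilatation operator is the bulk Hamiltonian. In dS space, however,
a unitary bulk theory need not have a unitary boundary theory.

Bulk unitarity is expressed by the positivity of the K\"all\'en-Lehmann
measure~\cite{BM,HPV,DGK,LPSS}. When the spectral density is meromorphic, its
simple poles give ordinary boundary operators~\cite{HPV,LPSS,SV}, and weights
with real part below $3/2$ are expected to come from the complementary
series~\cite{LPSS}. It is also known that a free scalar with $m^2=9H^2/4$ has a
late-time logarithm, whose resemblance to an LCFT was noted in~\cite{SS}. To our
knowledge, it has not been determined which weights and ranks are compatible
with positivity.

We answer this question for scalar multiplets. We first solve the singleton
theory for every rank, mass and scale, which also corrects the constant term in
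the superhorizon spectrum of~\cite{MM}. We will then show that a multiplet of
weight $w$ and rank $r\ge2$ occurs in a ghost-free theory if and only if
\be\label{main}
\re w>\frac32\qquad{\rm or}\qquad (w,r)=\Big(\frac32,2\Big).
\ee
The necessity of (\ref{main}) is non-perturbative and requires no analyticity
of the spectral measure. For the sufficiency we construct local actions which
produce any prescribed finite list of multiplets with $\re w>3/2$. They give a
dS/LCFT correspondence of arbitrary rank with a positive power spectrum.

\section{Singleton gravity theory of arbitrary rank}

We couple the rank-$r$ scalar model of~\cite{Bergshoeff} to Einstein gravity.
With $\varphi=(\varphi_1,\dots,\varphi_r)^T$, the action reads
\be\label{action}
S=\int d^4x\sqrt{-g}\Big[\frac{R}{2\kappa}-\Lambda
-\frac12\partial_\mu\varphi^TE\,\partial^\mu\varphi
-\frac12\varphi^TEM^2\varphi\Big],
\ee
where
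\be
E_{ab}=\delta_{a+b,r+1},\qquad M^2=m^2+\mu^2X,\qquad X_{ab}=\delta_{a,b+1},
\ee
with $m^2\ge0$ and $\mu^2>0$. These matrices satisfy $E^2=1$, $X^r=0$ and
$XE=EX^T$. The case $r=2$ is the theory of~\cite{MM}.

For $\varphi=0$ one has the dS solution
\be
ds^2=a(\eta)^2(-d\eta^2+d{\bf x}^2),\qquad a(\eta)=-\frac1{H\eta},\qquad
H^2=\frac{\kappa\Lambda}{3}.
\ee
The energy-momentum tensor is quadratic in $\varphi$, so the scalars decouple
from the metric at linear order. They obey
\be\label{eom}
(\bar\nabla^2-m^2)\varphi_a=\mu^2\varphi_{a-1},\qquad \varphi_0\equiv0,
\ee
and thus $(\bar\nabla^2-m^2)^r\varphi_r=0$. The background is kept fixed from
now on, and we write
\be
z=-k\eta,\qquad \nu^2=\frac94-\frac{m^2}{H^2}.
\ee

\section{Logarithmic multiplets in the superhorizon}

At spacelike separation, a dS-invariant scalar two-point function $W$ depends
only on
\be
\xi=\frac{|{\bf x}-{\bf y}|^2-(\eta-\eta')^2}{\eta\eta'} .
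\ee
The superhorizon limit is $\xi\to\infty$. For an ordinary scalar with $m^2>0$
in the Bunch-Davies (BD) vacuum, one has~\cite{HPV,SV}
\begin{align}
G_\nu(\xi)&=\frac{H^2}{16\pi^2}\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)\,
{}_2F_1\big(\tfrac32+\nu,\tfrac32-\nu;2;1-\tfrac\xi4\big)\nonumber\\
&=H^2\big[C(\nu)Q_\nu(\xi)+C(-\nu)Q_{-\nu}(\xi)\big].\label{split}
\end{align}
The second line holds for $\xi>4$ and is read as a limit when $2\nu$ is an
integer. Here
\be\label{CQ}
C(s)=\frac{\Gamma(-s)\Gamma(\frac32+s)}{4\pi^{5/2}},\qquad
Q_s(\xi)=\xi^{-\frac32-s}\,
{}_2F_1\big(\tfrac32+s,\tfrac12+s;1+2s;\tfrac4\xi\big).
\ee
The function $Q_s$ is the contribution of a boundary primary of weight $3/2+s$
together with its descendants.

More generally, suppose that the two-point function of a field $\Phi$ has an
expansion
\be\label{exp}
W(\xi)=\sum_w\xi^{-w}f_w(\ln\xi)+O(\xi^{-\beta}),
\ee
where the sum is finite, $\re w<\beta$, and the $f_w$ are nonzero polynomials.
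We say that a term has weight $w$ and rank $r=1+\deg f_w$. It can be written
uniquely as
\be\label{term}
\xi^{-w}f_w(\ln\xi)=\sum_{n=0}^{r-1}
\frac{B_n}{(r-1-n)!}\,\partial_w^{\,r-1-n}\xi^{-w},\qquad B_0\neq0,
\ee
with constants $B_n$. Adding the descendants of such a term gives the conformal
family
\be\label{family}
F(\xi)=\Res_{s=\gamma}\frac{B(s)\,Q_s(\xi)}{(s-\gamma)^r},\qquad
B(s)=\sum_{n=0}^{r-1}B_n(s-\gamma)^n,\qquad w=\frac32+\gamma .
\ee

The ``extrapolate'' dictionary assigns $r$ boundary operators to this family
through
\be
\Phi(\eta,{\bf x})\supset(-\eta)^w\sum_{a=1}^r
\frac{[\ln(-\eta)]^{r-a}}{(r-a)!}\,\sigma_a({\bf x}).
\ee
At separated points, $\xi^{-w}\simeq(-\eta)^w(-\eta')^w|{\bf x}-{\bf y}|^{-2w}$.
We apply the Leibniz rule to these three factors in (\ref{term}) and compare
the powers of $\ln(-\eta)$ and $\ln(-\eta')$. This yields
\be\label{lcft}
\langle\sigma_a({\bf x})\sigma_b({\bf y})\rangle
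=\frac{1}{|{\bf x}-{\bf y}|^{2w}}\sum_{l=0}^{j}
\frac{B_{j-l}}{l!}\big(-2\ln|{\bf x}-{\bf y}|\big)^l,\qquad j=a+b-r-1,
\ee
where the sum is zero for $j<0$. Eq.~(\ref{lcft}) is the general two-point
function of a rank-$r$ logarithmic multiplet~\cite{ABC}. Therefore, realizing
the dS/LCFT correspondence amounts to finding a family (\ref{family}) with
$r\ge2$ in a bulk two-point function.

\section{Singleton propagation and exact power spectra}

We solve (\ref{eom}) by the mass-derivative method of Kogan~\cite{Kogan},
applied to the whole field operator. The BD mode of an ordinary scalar is
\be\label{mode}
u_k(\eta;m^2)=\frac{He^{-i\pi/4}}{\sqrt{\pi k^3}}\,z^{3/2}K_\nu(-iz).
\ee
It is entire in $m^2$ because $K_\nu$ is entire and even in $\nu$. Let
$\bar u_k$ be the entire function which equals $u_k^*$ for real $m^2$. Then the
mode equation and the Wronskian condition
$a^2(u_k\bar u_k'-\bar u_ku_k')=i$, with $'=d/d\eta$, hold identically in
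$m^2$.

For an entire function $f$, we define
\be\label{fM}
f(M^2)=\sum_{j=0}^{r-1}\frac{\mu^{2j}}{j!}\,
\frac{\partial^jf}{\partial(m^2)^j}\,X^j .
\ee
This substitution respects products, and $Ef(M^2)^T=f(M^2)E$. Setting
$U_k=u_k(\eta;M^2)$ and $\bar U_k=\bar u_k(\eta;M^2)$, we expand
\begin{align}
&\hat\varphi(\eta,{\bf x})=\int\frac{d^3k}{(2\pi)^{3/2}}
\Big[U_k\,\hat c({\bf k})e^{i{\bf k}\cdot{\bf x}}+{\rm h.c.}\Big],
\label{field}\\
&[\hat c_a({\bf k}),\hat c_b^\dagger({\bf k}')]
=E_{ab}\,\delta^3({\bf k}-{\bf k}').
\end{align}
The field (\ref{field}) solves (\ref{eom}) for all $\eta$. It also satisfies
the canonical commutation relations with the momenta $a^2E\varphi'$, because
\be
a^2\big(U_kE\bar U_k'^{\,T}-\bar U_kEU_k'^{\,T}\big)
=a^2\big(U_k\bar U_k'-\bar U_kU_k'\big)E=iE.
\ee
The other equal-time commutators vanish since functions of $M^2$ commute.

In the subhorizon limit, $u_k=Hze^{iz}[1+O(1/z)]/\sqrt{2k^3}$ locally uniformly
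in complex $m^2$. By Cauchy's estimate, every mass derivative is smaller than
$u_k$ by a factor $O(1/z)$. Thus $U_k$ approaches the positive-frequency mode
times the unit matrix, and $\hat c_a({\bf k})|0\rangle=0$ defines the BD
vacuum.

The power spectra are
${\cal P}_{ab}=\frac{k^3}{2\pi^2}(U_k\bar U_kE)_{ab}$. For a single scalar, the
spectrum is
\be\label{nich}
{\cal P}_\nu(z)=\frac{H^2z^3}{8\pi}\big[J_\nu^2(z)+Y_\nu^2(z)\big]
=\frac{H^2z^3}{\pi^3}\int_0^\infty dt\,K_0(2z\sinh t)\cosh(2\nu t),
\ee
where the second equality is Nicholson's formula, valid for $z>0$ and all
complex $\nu$~\cite{Watson}. The kernel decays doubly exponentially, so we may
differentiate under the integral. Using $(X^jE)_{ab}=\delta_{j,a+b-r-1}$, we
find that ${\cal P}_{ab}=0$ for $a+b\le r$, while for $j=a+b-r-1\ge0$
\be\label{exact}
{\cal P}_{ab}(z)=\frac{H^2z^3}{\pi^3j!}\Big(-\frac{\mu^2}{H^2}\Big)^j
\int_0^\infty dt\,K_0(2z\sinh t)\,
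\frac{\partial^j\cosh(2\nu t)}{\partial(\nu^2)^j}.
\ee
This is exact for every rank, mass and scale. The Taylor coefficients of
$\cosh(2\nu t)$ in $\nu^2$ are positive, and so is $K_0$. Hence
\be\label{sign}
(-1)^j\,{\cal P}_{ab}(z)>0\qquad
\mbox{for all $z>0$, if $j\ge0$ and $m^2\le 9H^2/4$.}
\ee

Let us compare with the earlier results for $r=2$. For $0<\nu\le3/2$ and
$w=3/2-\nu$, the small-$z$ form of (\ref{mode}) gives
${\cal P}_\nu=H^2\pi^{-3}\Gamma(\nu)^2(z/2)^{2w}[1+O(z^\delta)]$ with some
$\delta>0$. This is locally uniform in complex $\nu$ and can be differentiated,
which leads to
\be\label{super}
{\cal P}_{ab}\simeq\frac{H^2\Gamma(\nu)^2}{\pi^3}\Big(\frac z2\Big)^{2w}
\begin{pmatrix}0&1\\[2pt]
1&\ \dfrac{\mu^2}{\nu H^2}\Big[\ln\dfrac z2-\psi(\nu)\Big]\end{pmatrix}
\ee
with the digamma function $\psi$. For the value $\mu^2=2\nu H^2$ used
in~\cite{MM}, the factor $1+2\ln z$ found there is replaced by
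$2\ln(z/2)-2\psi(\nu)$. The logarithm agrees, but (\ref{sign}) shows that
${\cal P}_{22}$ does not change sign at $z\simeq0.607$ or anywhere else. For
$m^2=0$ and $\mu^2=2H^2$, (\ref{super}) gives
${\cal P}_{22}\simeq\frac43(\frac H{2\pi})^2(\ln2z+\gamma_{\rm E}-2)$, which
is the superhorizon spectrum of~\cite{MMP}.

In position space, $\langle\varphi_r\varphi_r\rangle$ equals
$\mu^{2r-2}\partial_{m^2}^{r-1}G_\nu/(r-1)!$ for $m^2>0$. Differentiating
(\ref{split}), we see that its leading terms have
\be\label{list}
(\mbox{weight},\mbox{rank})=
\begin{cases}
(\frac32-\nu,\ r), & 0<m^2<9H^2/4,\\
(\frac32,\ 2r), & m^2=9H^2/4,\\
(\frac32\pm i|\nu|,\ r), & m^2>9H^2/4.
\end{cases}
\ee
In the middle case, the coefficient of $\nu^{2r-2}$ in (\ref{split}) is
$2H^2\Res_{s=0}C(s)Q_s/s^{2r-1}$. The simple pole of $C$ at $s=0$ raises the
order of this pole to $2r$.

\section{Unitarity bound on logarithmic multiplets}

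We now consider any Hermitian scalar operator $\Phi$, elementary or composite,
in a theory which may be interacting. We call it \emph{ghost-free} if its
connected two-point function has a K\"all\'en-Lehmann representation
\be\label{KL}
W(\xi)=\int_{m^2>0}d\rho(m^2)\,G_\nu(\xi),\qquad d\rho\ge0,
\ee
which converges at the spacelike separation $\xi=4$. This sum over the
principal and complementary series is the standard expression of unitarity in
the BD vacuum~\cite{BM,HPV,LPSS}. The measure may be arbitrarily singular.
Suppose that $W$ has an expansion (\ref{exp}) with $\beta>3/2$. Lowering
$\beta$, we may assume that $\beta<2$ and that all terms have $\re w\le3/2$.

Our tool is the transform
\be\label{I}
I(s)=\frac{\sqrt\pi\,\Gamma(\frac32+s)}{8\,\Gamma(1+s)}
\int_4^\infty d\xi\,{\cal K}_s(\xi)W(\xi),\qquad
{\cal K}_s=\xi(\xi-4)Q_s,\qquad \re s>\frac32,
\ee
which is related to the inversion formulas of~\cite{HPV,LPSS}. We evaluate it
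in two ways.

First, we insert (\ref{KL}). The measure $d\tau=G_\nu(4)\,d\rho$ has the finite
mass $W(4)$. In the Appendix we show that $|G_\nu(\xi)|\le G_\nu(4)$ for
$\xi\ge4$, which allows us to exchange the integrals, and that the transform of
$G_\nu$ is $G_\nu(4)/(s^2-\nu^2)$. It follows that
\be\label{stieltjes}
I(s)=\int\frac{d\tau}{s^2-\nu^2},\qquad |I(s)|\le\frac{W(4)}{|\im s^2|}.
\ee
Since $\nu^2$ is real and less than $9/4$, this formula continues $I$
holomorphically to the connected domain
${\cal D}=\{\re s>0\}\setminus(0,3/2]$.

Second, we insert (\ref{exp}). Euler's transformation gives
\be\label{K}
{\cal K}_s=\xi^{\frac12-s}\,
{}_2F_1\big(s-\tfrac12,s+\tfrac12;1+2s;\tfrac4\xi\big)
=\xi^{\frac12-s}\sum_{n\ge0}k_n(s)\Big(\frac4\xi\Big)^n,\qquad k_0=1.
\ee
The $k_n$ are holomorphic for $\re s>-1/2$ and locally uniformly $O(n^{-2})$.
In this half-plane the integral over $4\le\xi\le8$ is therefore holomorphic,
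and the prefactor in (\ref{I}) is holomorphic and nonzero. On $\xi\ge8$, the
remainder of (\ref{exp}) and a sufficiently late tail of the series (\ref{K})
give functions holomorphic for $\re s>3/2-\beta$. What is left is a finite
combination of the integrals
\be\label{poles}
\int_8^\infty d\xi\,\xi^{\frac12-s-w-n}(\ln\xi)^l
=\frac{l!}{(s+w+n-\frac32)^{l+1}}+\mbox{entire function}.
\ee
Thus $I$ is meromorphic for $\re s>3/2-\beta$, a region containing the
imaginary axis. It agrees with (\ref{stieltjes}) on ${\cal D}$.

Let us call a term of (\ref{exp}) forbidden in any of the following cases:
\be\label{forbidden}
\begin{array}{ll}
{\rm(i)}&\re w<3/2\ \mbox{and $w$ is not real},\\
{\rm(ii)}&\mbox{$w$ is real},\ w<3/2\ \mbox{and}\ r\ge2,\\
{\rm(iii)}&\re w=3/2,\ w\neq3/2\ \mbox{and}\ r\ge2,\\
{\rm(iv)}&w=3/2\ \mbox{and}\ r\ge3.
\end{array}
\ee
Assume that there is such a term. We choose one with the smallest $\re w$ and
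set $s_0=3/2-w$. By (\ref{poles}) with $n=0$, it produces a pole of order $r$
at $s_0$. The only other terms which can be singular at $s_0$ have weights
$w-n$ with $n\ge1$. They are not forbidden, so they have real weight and rank
one. Hence they are absent in cases (i) and (iii), and give at most simple
poles in cases (ii) and (iv). In every case $I$ has a pole of order exactly $r$
at $s_0$.

In case (i) this is impossible because $s_0\in{\cal D}$. In the other cases we
approach $s_0$ from within ${\cal D}$ with $\epsilon\to0^+$, and
(\ref{stieltjes}) gives
\be
\begin{array}{lll}
{\rm(ii)}&s=s_0+i\epsilon,&\quad|I|\le W(4)/(2s_0\epsilon),\\
{\rm(iii)}&s=s_0+\epsilon,&\quad|I|\le W(4)/(2|s_0|\epsilon),\\
{\rm(iv)}&s=\epsilon e^{i\pi/4},&\quad|I|\le W(4)/\epsilon^2 .
\end{array}
\ee
These estimates require $r\le1$, $r\le1$ and $r\le2$, respectively, which is a
contradiction.

We conclude that \emph{a ghost-free two-point function contains none of the
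terms (\ref{forbidden}). In particular, every term of rank $r\ge2$ obeys
(\ref{main}).} This applies to subleading terms as well as to the leading one.
It also applies to the mixed correlator of two mutually local scalars in a
ghost-free theory, since
$4W_{12}=W_{\Phi_1+\Phi_2}-W_{\Phi_1-\Phi_2}$ and the argument only needs
$\tau$ to have finite total variation.

The isolated case in (\ref{main}) is attained by the free scalar with
$m^2=9H^2/4$~\cite{SS}, for which (\ref{split}) gives
\be\label{G0}
G_0=\frac{H^2}{4\pi^2}\,\xi^{-3/2}\ln\xi+O(\xi^{-3/2}).
\ee
It remains to realize all multiplets with $\re w>3/2$.

\section{Ghost-free propagation in dS spacetime}

We replace the singleton by $N$ ordinary scalars $\phi_i$ and a field
$\chi(x,y)$ with $y\ge0$,
\begin{align}
S_{\rm GF}=-\frac12\int d^4x\sqrt{-\bar g}\,\Big\{&\sum_{i=1}^N
\Big[\partial_\mu\phi_i\partial^\mu\phi_i
+H^2\Big(\frac94+\omega_i^2\Big)\phi_i^2\Big]\nonumber\\
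&+\int_0^\infty dy\Big[\partial_\mu\chi\partial^\mu\chi
+H^2(\partial_y\chi)^2+\frac94H^2\chi^2\Big]\Big\}.\label{GF}
\end{align}
They are coupled by the boundary condition
\be\label{bc}
\chi(x,0)=\sum_ic_i\phi_i(x),
\ee
where $\omega_i$ and $c_i$ are positive constants. Because
$9H^2/4=3\bar R/16$, the field $\chi$ is a conformally coupled scalar in five
dimensions with fifth coordinate $y/H$. The action is local, and all its
kinetic and mass terms have the usual sign. It is a dS version of Lamb's
oscillator attached to a string~\cite{Lamb}. Related brane-bulk systems are
known to have a continuum above $9H^2/4$ and quasinormal
modes~\cite{LS,Cardoso,Hubisz}. Here we need to solve the inverse problem, in
which these modes and their multiplicities are prescribed.

The mass-squared operator is $H^2(9/4+{\cal A})$, where ${\cal A}$ is defined
on $\mathbb R^N\oplus L^2(0,\infty)$ by the non-negative form
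$\sum_i\omega_i^2\phi_i^2+\int dy\,(\partial_y\chi)^2$ subject to (\ref{bc}).
The form is densely defined, since $\chi(0)$ can be changed at arbitrarily
small cost in the $L^2$ norm. It is closed, since $\chi(0)$ is controlled by
the $L^2$ norms of $\chi$ and $\partial_y\chi$. Thus ${\cal A}$ is self-adjoint
and non-negative. By the spectral theorem, (\ref{GF}) is a direct integral of
ordinary scalars with $m^2=H^2(9/4+\lambda^2)$, $\lambda\ge0$. We quantize them
in the BD vacuum on a Fock space with positive norm.

For a real unit vector $v$, the field $\Phi=\sum_iv_i\phi_i$ is canonically
normalized. Its two-point function is
\be\label{Wrho}
W(\xi)=\int_0^\infty d\lambda\,\rho(\lambda)\,G_{i\lambda}(\xi),\qquad
\int_0^\infty d\lambda\,\rho(\lambda)=1,
\ee
where $\rho\,d\lambda$ is the spectral measure of $\sqrt{\cal A}$ in the vector
$(v,0)$. To find it, we solve $({\cal A}+s^2)(\phi,\chi)=(v,0)$ for $\re s>0$.
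The equation for $\chi$ gives $\chi=(c^T\phi)e^{-sy}$. The remaining equation
is $T(s)\phi=v$ with
\be
T(s)=s^2+{\rm diag}(\omega_i^2)+s\,cc^T .
\ee
Consequently,
\be\label{res}
{\cal R}(s)\equiv\int_0^\infty\frac{\rho(\lambda)\,d\lambda}{\lambda^2+s^2}
=v^TT(s)^{-1}v .
\ee
We set $e(x)=\prod_i(x+\omega_i^2)$. Since $cc^T$ has rank one,
\begin{align}
&p(s)\equiv\det T(s)=e(s^2)\Big[1+s\sum_i\frac{c_i^2}{s^2+\omega_i^2}\Big],
\label{p}\\
&v^TT(s)^{-1}c=\frac{q(s^2)}{p(s)},\qquad
q(x)=e(x)\sum_i\frac{v_ic_i}{x+\omega_i^2}.\label{q}
\end{align}

Conversely, let $p(s)=\prod_{l=1}^{2N}(s+\gamma_l)$ be any real polynomial with
all $\re\gamma_l>0$, repeated zeros being allowed. We recover the couplings by
the classical Hermite-Biehler argument~\cite{Gantmacher}. The phase
$\theta(\lambda)=\arg p(i\lambda)$ satisfies
\be
\theta(0)=0,\qquad\theta(\infty)=N\pi,\qquad
\frac{d\theta}{d\lambda}=\sum_l\frac{\re\gamma_l}{|\gamma_l+i\lambda|^2}>0 .
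\ee
We may therefore define distinct $\omega_i>0$ and $c_i>0$ by
\be\label{couplings}
\theta(\omega_i)=\Big(i-\frac12\Big)\pi,\qquad
c_i^2=\frac{2}{\theta'(\omega_i)},\qquad i=1,\dots,N.
\ee
To verify (\ref{p}), write $p(s)=p_0(s^2)+s\,p_1(s^2)$. The monic polynomial
$p_0$ has degree $N$ and vanishes at each $-\omega_i^2$, so $p_0=e$. Since
$\deg p_1<N$, we have $p_1/e=\sum_id_i/(x+\omega_i^2)$ with real $d_i$. Then
$\tan\theta=\sum_id_i\lambda/(\omega_i^2-\lambda^2)$, and the residue at
$\lambda=\omega_i$ gives $d_i=2/\theta'(\omega_i)=c_i^2$, as required. By
partial fractions in (\ref{q}), a suitable unit vector $v$ also produces any
nonzero real polynomial $q$ of degree less than $N$, up to normalization.

For these couplings ${\cal R}$ is rational with no pole in $\re s\ge0$. The
spectral measure thus has no singular part, and Stieltjes inversion of
(\ref{res}) gives
${\cal R}(i\lambda)-{\cal R}(-i\lambda)=-i\pi\rho(\lambda)/\lambda$. Using
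$T(s)^{-1}-T(-s)^{-1}=-2s\,T(s)^{-1}cc^TT(-s)^{-1}$ and (\ref{q}), we arrive at
\be\label{rho}
\rho(\lambda)=\hat\rho(i\lambda)
=\frac2\pi\frac{\lambda^2q(-\lambda^2)^2}{|p(i\lambda)|^2},\qquad
\hat\rho(s)=-\frac2\pi\frac{s^2q(s^2)^2}{p(s)p(-s)} .
\ee

The superhorizon expansion follows from a contour shift, as in~\cite{HPV}. The
function $\hat\rho$ is even and its zero at $s=0$ cancels the pole of $C$.
Hence (\ref{split}) turns (\ref{Wrho}) into
$W=-iH^2\int_{-i\infty}^{i\infty}ds\,\hat\rho\,C\,Q_s$. The estimate
(\ref{strip}) of the Appendix allows us to move the contour to any line
$\re s=\ell>0$ which avoids the poles, with the result
\be\label{shift}
W(\xi)=-2\pi H^2\sum_{0<\re s<\ell}\Res\big[\hat\rho(s)C(s)Q_s(\xi)\big]
+O(\xi^{-\frac32-\ell}).
\ee
A pole of $\hat\rho\,C$ of order $r$ at $s=\gamma$ gives exactly a family
(\ref{family}) of weight $3/2+\gamma$ and rank $r$. The possible poles are the
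zeros of $p(-s)$ and the simple poles of $\Gamma(-s)$ at $s=1,2,\dots$.

Now take a finite list of distinct weights $w_j=3/2+\gamma_j$ with
$\re\gamma_j>0$ and ranks $r_j\ge1$. We assume that the list is invariant under
complex conjugation, as is necessary for a real $W$. We choose any non-integer
$\ell>\max_j\re\gamma_j$, put $L=\lfloor\ell\rfloor$, and set
\be\label{choice}
q(x)\propto\prod_{n=1}^L(x-n^2),\qquad
p(s)=(s+\ell+1)^{n_0}\prod_j(s+\gamma_j)^{r_j+\varepsilon_j}.
\ee
Here $\varepsilon_j=1$ if $\gamma_j$ is an integer, and $\varepsilon_j=0$
otherwise. The integer $n_0\ge0$ is chosen so that $\deg p=2N$ is even and
$N>L$. In the strip $0<\re s\le\ell$, the function $q(s^2)^2C(s)$ is
holomorphic, and its only zeros are simple zeros at $s=1,\dots,L$. Therefore
$\hat\rho\,C$ has a pole of order exactly $r_j$ at each $\gamma_j$ and no other
pole in the strip. We obtain
\be\label{realize}
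W(\xi)=\sum_jF_j(\xi)+O(\xi^{-\frac32-\ell}),
\ee
where $F_j$ is a family of weight $w_j$ and rank $r_j$. In other words,
\emph{any such list is the entire boundary content of a canonical field in a
local ghost-free theory (\ref{GF}), up to any prescribed order.} Together with
the previous section, this proves (\ref{main}).

One may ask whether positivity restricts the coefficients $B_n$ above the
bound. To see that it does not, let $F$ be any real finite sum of families with
$\re\gamma_j>0$, and consider
\be\label{rho2}
\rho(\lambda)=\lambda\sinh(\pi\lambda)\,e^{-\lambda^2}
\big[b+Z(-\lambda^2)\big].
\ee
Here $Z(x)$ is a real rational function which vanishes at infinity and has
poles only at $x=\gamma_j^2$. These points lie off $(-\infty,0]$, so
$Z(-\lambda^2)$ is bounded and $\rho\ge0$ for a large enough constant $b$. The
reflection formula gives
\be
\hat\rho(s)C(s)=\frac{e^{s^2}\,\Gamma(\frac32+s)}{4\pi^{3/2}\,\Gamma(s)}
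\big[b+Z(s^2)\big].
\ee
On $\re s>0$ the prefactor has neither zeros nor poles, and $x=s^2$ is a
holomorphic coordinate. We can thus choose the principal parts of $Z$ so that
$-2\pi H^2\hat\rho\,C$ has the prescribed principal part
$B(s)/(s-\gamma_j)^{r_j}$ at each $\gamma_j$. They come in conjugate pairs
because $F$ is real. Since $\hat\rho$ decays in vertical strips, (\ref{shift})
applies for arbitrarily large $\ell$. Hence \emph{the generalized free field
with the positive density (\ref{rho2}) satisfies $W=F+O(\xi^{-\beta})$ for
every $\beta$.} We do not claim an action of the form (\ref{GF}) for this last
field.

\section{Positive power spectra}

By (\ref{Wrho}) and (\ref{nich}), the power spectrum of $\Phi$ in the theory
(\ref{GF}) is
\be\label{PPhi}
{\cal P}_\Phi(z)=\int_0^\infty d\lambda\,\rho(\lambda){\cal P}_{i\lambda}(z)
=\frac{H^2z^3}{\pi^3}\int_0^\infty dt\,K_0(2z\sinh t)\,\tilde\rho(2t),
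\ee
where $\tilde\rho(t)=\int_0^\infty d\lambda\,\rho(\lambda)\cos\lambda t$. The
first form shows that ${\cal P}_\Phi>0$ on all scales, since the Wronskian
condition prevents a mode from vanishing. In the second form we substitute
$x=2z\sinh t$ and use $|\tilde\rho|\le\tilde\rho(0)=1$. Dominated convergence
then gives the usual subhorizon behavior
${\cal P}_\Phi\simeq(H/2\pi)^2z^2$ as $z\to\infty$.

The models are particularly simple for $w=3/2+\gamma$ with $0<\gamma<1$, where
one can take $\gamma<\ell<1$ and a constant $q$. The choice
$p=(s+\gamma)^{2N}$ gives a leading multiplet of rank $2N$, and
(\ref{couplings}) becomes
\be
\omega_i=\gamma\tan\frac{(2i-1)\pi}{4N},\qquad
c_i^2=\frac{\gamma^2+\omega_i^2}{N\gamma}.
\ee
The counterpart of the dipole pair is $N=1$. This is one scalar with
$m^2=H^2(9/4+\gamma^2)$ and $c_1^2=2\gamma$, which is critically damped by
$\chi$. Here $q^2=2\gamma$ and
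\be
\rho(\lambda)=\frac{4\gamma}{\pi}\frac{\lambda^2}{(\lambda^2+\gamma^2)^2},
\qquad \tilde\rho(t)=(1-\gamma t)e^{-\gamma t}.
\ee
The double pole at $s=\gamma$ in (\ref{shift}) yields
\be\label{W1}
W=\frac{\partial}{\partial\gamma}\big[A\,Q_\gamma(\xi)\big]+O(\xi^{-5/2}),
\qquad A=-\frac{H^2\,\Gamma(1-\gamma)\Gamma(\frac32+\gamma)}{2\pi^{5/2}},
\ee
where the remainder starts with the simple pole at $s=1$. As a check, the
leading term reduces to (\ref{G0}) when $\gamma\to0$. From (\ref{lcft}), the
boundary correlators are
\be\label{rank2}
\langle\sigma_a({\bf x})\sigma_b({\bf y})\rangle
=\frac{A}{|{\bf x}-{\bf y}|^{2w}}
\begin{pmatrix}0&1\\1&\ -2\ln|{\bf x}-{\bf y}|+D\end{pmatrix},\qquad
D=\psi(\tfrac32+\gamma)-\psi(1-\gamma).
\ee
They have the same form as the singleton correlators of~\cite{KR,MM}, although
the bulk theory has no negative-norm state.

To expand the power spectrum, we use
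$(1-2\gamma t)e^{-2\gamma t}=\partial_\gamma(\gamma e^{-2\gamma t})$ and
$K_0(2x)=\int\frac{du}{4\pi i}\Gamma(u)^2x^{-2u}$ with $0<\re u<1/2$. The
$t$-integral is a beta function, and we get
\be
{\cal P}_\Phi=\frac{H^2z^3}{4\pi^3}\frac{\partial}{\partial\gamma}
\int\frac{du}{2\pi i}\,
\frac{\gamma\,\Gamma(u)^2\Gamma(1-2u)\Gamma(\gamma+u)}{\Gamma(1+\gamma-u)}
\Big(\frac z2\Big)^{-2u}.
\ee
The integrand decays exponentially in $|\im u|$. Moving the contour to the left
across $u=0$, $-\gamma$ and $-1$, we finally find in the superhorizon limit
\begin{align}
{\cal P}_\Phi=\frac{H^2z^3}{4\pi^3}\Big\{&\psi'(\gamma)+\psi'(1+\gamma)
\nonumber\\
&+\frac{\Gamma(1-\gamma)^2}{\gamma}\Big(\frac z2\Big)^{2\gamma}
\Big[2\ln\frac z2-2\psi(1-\gamma)-\frac1\gamma\Big]+O(z^2\ln z)\Big\}.
\label{Psuper}
\end{align}
The second line contains the LCFT term $z^{2w}\ln z$, which is negative at
small $z$ just as in (\ref{super}). The positive first line dominates it.
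However, the first line contributes a $k$-independent term to
$k^{-3}{\cal P}_\Phi$, so it is a contact term and does not enter
(\ref{rank2}).

\section{Discussions}

We have obtained the singleton power spectra (\ref{exact}) without the
superhorizon approximation, and have shown that (\ref{main}) is the exact
condition for a scalar logarithmic multiplet to have a ghost-free bulk. For
$\re w>3/2$, positivity of the two-point function restricts neither the rank
nor the coefficients.

The origin of the threshold can be seen in (\ref{Psuper}). If the smeared
$\sigma_a$ were operators on a Hilbert space, the Schwarz inequality and
$\langle\sigma_1\sigma_1\rangle=0$ would force
$\langle\sigma_1\sigma_2\rangle=0$. For $w>3/2$, the contact term $z^3$
dominates $z^{2w}$ in the norm of a smeared field. The $\sigma_a$ are then
defined only at separated points, and the inequality does not apply to them.

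Comparing (\ref{list}) with (\ref{forbidden}), we see that the leading
multiplet of the singleton is forbidden for every $m^2>0$ and $r\ge2$. No gauge
symmetry, truncation or interaction which leads to a positive representation
(\ref{KL}) can preserve it. This explains why the logarithms disappear in the
truncations of~\cite{MM,MM3}. In particular, a nearly scale-invariant
correlator $\xi^{-w}\ln\xi$ with $0<w\ll1$ cannot be the true late-time
behavior of a ghost-free field in a dS-invariant state. Secular logarithms at a
fixed order of perturbation theory do not conflict with this statement, which
concerns the full two-point function as $\xi\to\infty$.

Our results are restricted to scalar operators on a fixed dS background. The
models (\ref{GF}) are Gaussian, so their higher correlators follow from Wick's
theorem, and their couplings are tuned in the same way that the singleton
masses are tuned to be degenerate. We have not included the gravitational
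backreaction of $\chi$. It remains open to extend the bound to tensor
multiplets and to slow-roll backgrounds, and to compute the non-Gaussianity
which these fields would induce when coupled to an inflaton.

\section*{Appendix: Properties of the dS Green's function}

Here we derive the three facts used in sections 5 and 6. With
$\varpi=\xi(\xi-4)$, the Klein-Gordon equation takes the form
\be\label{ode}
{\cal L}G_\nu=\nu^2G_\nu,\qquad {\cal L}Q_s=s^2Q_s,\qquad
{\cal L}=\frac1\varpi\,\partial_\xi\,\varpi^2\,\partial_\xi+\frac94 .
\ee
Setting $\xi=2+2\cosh t$ and denoting $d/dt$ by a dot, we have
\be
\ddot G_\nu+3\coth t\,\dot G_\nu+\frac{m^2}{H^2}G_\nu=0,\qquad
\dot G_\nu|_{t=0}=0.
\ee
Hence $\dot G_\nu^2+(m^2/H^2)G_\nu^2$ is non-increasing in $t$. Since
$G_\nu(4)>0$ for $m^2>0$, it follows that
\be\label{bound}
|G_\nu(\xi)|\le G_\nu(4),\qquad|\dot G_\nu|\le\frac mH\,G_\nu(4),
\qquad\xi\ge4 .
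\ee

Next, (\ref{ode}) implies
\be
(s^2-\nu^2)\,{\cal K}_sG_\nu
=\partial_\xi\big[\varpi^2(G_\nu\partial_\xi Q_s-Q_s\partial_\xi G_\nu)\big].
\ee
By (\ref{bound}), the bracket is $O(\xi^{3/2-\re s})$ at infinity and vanishes
there for $\re s>3/2$. Near $\xi=4$ we use $Q_s={\cal K}_s/\varpi$. The
function ${\cal K}_s$ in (\ref{K}) is continuous there and its derivative is at
most logarithmically singular. The bracket therefore tends to
$-4{\cal K}_s(4)G_\nu(4)$. Gauss's summation and the duplication formula give
${\cal K}_s(4)=2\Gamma(1+s)/[\sqrt\pi\,\Gamma(\frac32+s)]$, so that
\be
\int_4^\infty d\xi\,{\cal K}_sG_\nu
=\frac{8\,\Gamma(1+s)}{\sqrt\pi\,\Gamma(\frac32+s)}\,
\frac{G_\nu(4)}{s^2-\nu^2},\qquad\re s>\frac32 .
\ee
This is the identity used in (\ref{stieltjes}).

Lastly, Euler's integral for (\ref{CQ}) reads
\be
Q_s=\xi^{-\frac32-s}\frac{4^s\,\Gamma(1+s)}{\sqrt\pi\,\Gamma(\frac12+s)}
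\int_0^1dx\,[x(1-x)]^{s-\frac12}\Big(1-\frac{4x}{\xi}\Big)^{-\frac32-s}.
\ee
For $\xi\ge8$ and $0\le\re s\le\ell$, the integral is uniformly bounded. By
Stirling's formula, the ratio of gamma functions is $O(|s|^{1/2})$ and
$C(s)=O(|s|^{1/2}e^{-\pi|\im s|})$ at large $|\im s|$. Consequently,
\be\label{strip}
|C(s)Q_s(\xi)|\le{\rm const}\times|s|\,e^{-\pi|\im s|}\,\xi^{-\frac32-\re s},
\qquad|\im s|\ge1,
\ee
with a constant depending only on $\ell$. If $\hat\rho$ is bounded at large
$|\im s|$ in the strip, the horizontal parts of the contour do not contribute,
and the integral along $\re s=\ell$ is $O(\xi^{-3/2-\ell})$. This establishes
(\ref{shift}).

\end{document}
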